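# Exact Relativistic Jeans Equation for Stationary Self-Gravitating Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Jeans equation for the locally measured velocity dispersion of a stationary collisionless system is derived from the general-relativistic Boltzmann equation. It holds to all post-Newtonian orders and for any distribution function. In spherical symmetry it has exactly the Newtonian form, with the potential $c^2\ln\sqrt{g_{00}}$. It is the first member of a triangular system whose first $K$ members give the sources of Einstein's equations at the $K$-th post-Newtonian order, with an explicit error bound. As applications, we show that relativity raises the velocity dispersion around a central black hole, and that the relativistic shift of the spectral lines removes the mass–anisotropy degeneracy. In the weak-field limit, the potential and the anisotropy follow from three moments of the line profile by explicit integrals.

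## I. Introduction

The post-Newtonian (PN) expansion of general relativity goes back to Einstein, Infeld and Hoffmann [1], and its hydrodynamics to Chandrasekhar [2]. The collisionless Boltzmann equation was obtained at the first order in [3,4], at the second order in [5], and recently at the order $2\frac12$ in [6].

In stellar dynamics, the density, the velocity dispersion and the potential of a stationary system are connected by the Jeans equation [7]. Kremer [8] derived a first post-Newtonian Jeans equation for spherical systems and applied it to a galaxy with a central black hole. That derivation stops at the order $1/c^2$ and evaluates the higher moments with the Maxwell–Jüttner distribution, which is isotropic.

In full general relativity, the known counterpart is the anisotropic Tolman–Oppenheimer–Volkoff (TOV) equation [9,10]. It relates the pressures to the energy density. These quantities weight each star by its Lorentz factor, so their relation to the dispersion involves all the higher velocity moments. Even an isotropic pressure need not imply isotropic velocities [11]. The theory of isotropic clusters has been put in a form close to the Newtonian one [12], and general moment hierarchies are well developed [13–15]. Our method of weighted moments belongs to this tradition, but to our knowledge the closed exact equation for the dispersion obtained below has not been given.

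Newtonian Jeans modelling also suffers from the mass–anisotropy degeneracy. Line-of-sight dispersions give the anisotropy if the mass is known [16], or the mass if the anisotropy is known [17]. Fourth moments add constraints, but also new unknowns [18]. A relativistic observable, the mean redshift, has been measured in stacked galaxy clusters [19], and its kinematic parts were identified by Zhao, Peacock and Li [20] and by Kaiser [21]. These works predict the shift from a model. In [20] it was also suggested that the shifts of different tracers might reveal the anisotropy.

The aim of this paper is to obtain the Jeans equation without expanding in $1/c$ and without choosing a distribution function, and to use it in both problems.

Section II introduces the field equations, and Section III the Boltzmann equation. The Jeans equation is derived in Section IV and coupled with the field equations in Section V. Section VI treats the central black hole, and Section VII the line profile and its inversion. The conclusions are given in Section VIII.

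## II. Field Equations

Wherever its Killing vector $\partial_t$ is timelike, a stationary metric can be written as [22]

$$ds^2=N^2\left(c\,dt+A_i\,dx^i\right)^2-h_{ij}\,dx^idx^j, \tag{1}$$

where $N$, $A_i$ and $h_{ij}$ do not depend on $t$, and $N\to1$ at infinity. Spatial indices are moved with $h_{ij}$, whose covariant derivative is $D_j$. We define

$$\Phi=c^2\ln N,\qquad F_{ij}=\partial_iA_j-\partial_jA_i. \tag{2}$$

Let $\tau$ be the proper time of a star and $u^i=dx^i/d\tau$. An observer at fixed $x^i$ assigns to the star the Lorentz factor and the velocity

$$\gamma=\sqrt{1+u^2/c^2},\qquad V^i=u^i/\gamma. \tag{3}$$

We normalize the distribution function $f(\mathbf x,\mathbf u)\ge0$ to the rest mass. The rest-mass density measured by the same observer and the mean values are

$$\rho=\int f\,d^3u,\qquad \rho\langle\chi\rangle=\int\chi f\,d^3u, \tag{4}$$

with $d^3u=\sqrt h\,du^1du^2du^3$. We take $f$ smooth and of bounded support in $\mathbf u$. Only integrations by parts will be used, so the moment equations extend to singular distributions in the weak sense.

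For a static spherical system, $f$ is invariant under rotations and even in $\mathbf u$. In terms of the areal radius $r$, the metric is

$$ds^2=N^2c^2dt^2-\frac{dr^2}{1-2GM/(rc^2)}-r^2\left(d\theta^2+\sin^2\theta\,d\varphi^2\right). \tag{5}$$

Subscripts $r,\theta,\varphi$ on velocities denote orthonormal components. The energy density and the pressures are [23]

$$\varepsilon=\rho c^2\langle\gamma\rangle,\qquad p_r=\rho\langle\gamma V_r^2\rangle,\qquad p_t=\rho\langle\gamma V_\theta^2\rangle, \tag{6}$$

and Einstein's equations read [9,10]

$$\frac{dM}{dr}=\frac{4\pi r^2\varepsilon}{c^2},\qquad \frac{d\Phi}{dr}=\frac{G\left(M+4\pi r^3p_r/c^2\right)}{r\left(r-2GM/c^2\right)}. \tag{7}$$

## III. Relativistic Boltzmann Equation

The geodesics of (1) follow from the Lagrangian $\frac12[h_{ij}\dot x^i\dot x^j-N^2(c\dot t+A_i\dot x^i)^2]$, in which $N(c\dot t+A_i\dot x^i)=c\gamma$ along a worldline. The Euler–Lagrange equations for $t$ and $x^i$ give

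$$E\equiv N\gamma=\text{const},\qquad \frac{Du^i}{d\tau}=-\gamma^2\partial^i\Phi-cN\gamma F^i{}_ju^j. \tag{8}$$

Here $E$ is the energy in units of the rest energy, so bound stars have $E\le1$.

In a collisionless system $f$ is constant along geodesics [23]. For a stationary $f$, after division by $\gamma$, this means

$$V^j\left(\frac{\partial f}{\partial x^j}-\Gamma^i_{jk}u^k\frac{\partial f}{\partial u^i}\right)-a^i\frac{\partial f}{\partial u^i}=0,\qquad a^i=\gamma\,\partial^i\Phi+cNF^i{}_ju^j, \tag{9}$$

where $\Gamma^i_{jk}$ are the Christoffel symbols of $h_{ij}$.

We multiply (9) by a tensor $\chi$ built from $u^i$ and $h_{ij}$, and integrate over $d^3u$. The first term gives $D_j(\rho\langle\chi V^j\rangle)$, as is seen in normal coordinates, where $\Gamma^i_{jk}$ and the first derivatives of $h_{ij}$ vanish at the point considered.

The second term is integrated by parts. Since $\partial\gamma/\partial u^i=V_i/c^2$ and $F_{ij}$ is antisymmetric, $\partial a^i/\partial u^i=V^i\partial_i\Phi/c^2$. The result is the transfer equation

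$$D_j\left(\rho\langle\chi V^j\rangle\right)+\rho\left\langle\gamma\frac{\partial\chi}{\partial u^i}+\frac{\chi V_i}{c^2}\right\rangle\partial^i\Phi+cNF^i{}_j\,\rho\left\langle u^j\frac{\partial\chi}{\partial u^i}\right\rangle=0. \tag{10}$$

For $\chi=1$ it is the continuity equation $D_j(N\rho\langle V^j\rangle)=0$.

## IV. Relativistic Jeans Equation

We choose $\chi=W(\gamma)V^k$, with an arbitrary weight $W$, and write $W_\gamma=dW/d\gamma$. From $\gamma\,\partial V^k/\partial u^i=\delta^k_i-V^kV_i/c^2$ it follows that

$$\gamma\frac{\partial\chi}{\partial u^i}+\frac{\chi V_i}{c^2}=W\delta^k_i+\frac{\gamma W_\gamma}{c^2}V_iV^k. \tag{11}$$

The two terms $\mp WV^kV_i/c^2$ have cancelled. In the last term of (10), all contributions proportional to $V_i$ vanish because $F_{ij}V^iV^j=0$. Hence

$$D_j\left(\rho\langle WV^jV^k\rangle\right)+\rho\langle W\rangle\partial^k\Phi+\frac{\rho}{c^2}\langle\gamma W_\gamma V^jV^k\rangle\partial_j\Phi+cNF^k{}_j\,\rho\langle WV^j\rangle=0. \tag{12}$$

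The usual momentum balance corresponds to $W=\gamma$. For $W=1$, no moment higher than the second remains, and we obtain the **exact Jeans equation**

$$\boxed{D_j\left(\rho\langle V^jV^k\rangle\right)+\rho\,\partial^k\Phi+cNF^k{}_j\,\rho\langle V^j\rangle=0.} \tag{13}$$

Neither a spatial symmetry nor the field equations were used. Equation (13) therefore holds for a self-gravitating system and for any tracer population in it.

As an example with rotation, consider an axisymmetric metric with $A_idx^i=A\,d\varphi$, $h_{\varphi\varphi}=\varpi^2$, and the meridional planes orthogonal to $\partial_\varphi$. A distribution depending on the energy and the axial angular momentum has the same dispersion $\sigma^2$ in all meridional directions. The two meridional components of (13) are then

$$\partial_i(\rho\sigma^2)+\rho\left(\sigma^2-\langle V_\varphi^2\rangle\right)\partial_i\ln\varpi+\rho\,\partial_i\Phi+\frac{cN}{\varpi}\rho\langle V_\varphi\rangle\,\partial_iA=0. \tag{14}$$

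We now turn to the spherical metric (5), for which $F_{ij}=0$. A tensor with orthonormal components $\mathrm{diag}(P,Q,Q)$ has the radial divergence $h_{rr}^{-1/2}[dP/dr+2(P-Q)/r]$. The gradient of $\Phi$ carries the same factor $h_{rr}^{-1/2}$, which thus drops out of (12):

$$\frac{d}{dr}\left(\rho\langle WV_r^2\rangle\right)+\frac{2\rho}{r}\left\langle W(V_r^2-V_\theta^2)\right\rangle+\rho\left[\langle W\rangle+\frac{\langle\gamma W_\gamma V_r^2\rangle}{c^2}\right]\frac{d\Phi}{dr}=0. \tag{15}$$

Let $\sigma_r^2=\langle V_r^2\rangle$ and $\beta=1-\langle V_\theta^2\rangle/\langle V_r^2\rangle$. For $W=1$ we obtain

$$\boxed{\frac{d(\rho\sigma_r^2)}{dr}+\frac{2\beta}{r}\rho\sigma_r^2+\rho\frac{d\Phi}{dr}=0,\qquad \Phi=c^2\ln\sqrt{g_{00}}.} \tag{16}$$

This is the Newtonian Jeans equation, now valid in an arbitrarily strong field. In these variables every post-Newtonian correction is contained in $\Phi$.

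The weight $W=\gamma^2$ also gives a closed equation, because $\gamma^2=1+u^2/c^2$. With $\beta_u=1-\langle u_\theta^2\rangle/\langle u_r^2\rangle$, it reads

$$\frac{d(\rho\langle u_r^2\rangle)}{dr}+\frac{2\beta_u}{r}\rho\langle u_r^2\rangle+\rho\frac{d\Phi}{dr}\left[1+\frac{(5-2\beta_u)\langle u_r^2\rangle}{c^2}\right]=0. \tag{17}$$

This equation is a projection of the known conservation law for the third moment of $f$ [23]. It will be linked to observed spectra in Section VII.

Finally, $W=\gamma$ gives the TOV equation

$$\frac{dp_r}{dr}+\frac{2(p_r-p_t)}{r}+\frac{\varepsilon+p_r}{c^2}\frac{d\Phi}{dr}=0. \tag{18}$$

Equation (16) can be checked in three ways.

1. Since $E$ is conserved, $f/E$ also solves (9). Its energy density is $\rho c^2/N$ and its pressures are $\rho\sigma_r^2/N$ and $\rho\langle V_\theta^2\rangle/N$. Substituting these in (18) gives (16).
2. For circular orbits, (16) becomes $\langle V^2\rangle=r\,d\Phi/dr$. In the Schwarzschild field this is the known local orbital speed, $V^2=GM/(r-2GM/c^2)$.
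3. Let $f=L^{-2\beta}\delta(E-E_0)$, where $L=r(u_\theta^2+u_\varphi^2)^{1/2}$ and $\beta<1$. Then $r^{2\beta}\rho=Cu^{1-2\beta}\gamma/N$ and $r^{2\beta}\rho\sigma_r^2=Cu^{3-2\beta}/[(3-2\beta)E_0]$, with $C$ constant. Since $u\,du=-\gamma^2d\Phi$ at fixed $E$, (16) is satisfied.

The equation of [8] is contained in (15). In the notation of that work, with isotropic radius $R$, one has $\Phi=\phi+\psi/c^2$ and $r=R(1-\phi/c^2)$ at first order. Put $p_r=\rho\hat\sigma^2$ and $\hat\beta=1-p_t/p_r$. To the same order,

$$\varepsilon=\rho c^2+\tfrac12(3-2\hat\beta)\rho\hat\sigma^2,\qquad \frac{d\ln r}{dR}=\frac1R-\frac1{c^2}\frac{d\phi}{dR}.$$

Then (18) becomes

$$\frac{d(\rho\hat\sigma^2)}{dR}+\frac{2\hat\beta}{R}\rho\hat\sigma^2+\rho\frac{d\phi}{dR}\left[1+\frac{(5-6\hat\beta)\hat\sigma^2}{2c^2}\right]+\frac{\rho}{c^2}\frac{d\psi}{dR}=0, \tag{19}$$

which is the post-Newtonian Jeans equation of [8]. That equation is thus valid for any $f$, provided its unknown is read as $p_r/\rho$. This quantity is $\sigma_r^2+\langle V^2V_r^2\rangle/(2c^2)+\dots$, so it differs from the dispersion by a fourth moment at the very order retained.

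## V. Coupling with the Field Equations

Einstein's equations (7) require $\varepsilon$ and $p_r$. To obtain them, we define for $n\ge0$

$$P_n=\rho\left\langle(V/c)^{2n}V_r^2\right\rangle,\qquad \beta_n=1-\frac{\langle V^{2n}V_\theta^2\rangle}{\langle V^{2n}V_r^2\rangle}. \tag{20}$$

Thus $P_0=\rho\sigma_r^2$, $\beta_0=\beta$, and $\rho c^2\langle(V/c)^{2n+2}\rangle=(3-2\beta_n)P_n$.

For $W=(V/c)^{2n}=(1-\gamma^{-2})^n$ we have $\gamma W_\gamma=2n(V/c)^{2n-2}(1-V^2/c^2)$. Equation (15) then gives, for $n\ge1$,

$$\frac{dP_n}{dr}+\frac{2\beta_n}{r}P_n+\frac1{c^2}\frac{d\Phi}{dr}\Big[(2n+3-2\beta_{n-1})P_{n-1}-2nP_n\Big]=0. \tag{21}$$

The system (16), (21) is exact and triangular. For a given metric and given anisotropies, each $P_n$ follows from $P_{n-1}$ by one quadrature.

Next we use the expansion $\gamma=\sum_{n\ge0}C_n(V/c)^{2n}$, with $C_n=(2n)!/(4^n\,n!^2)$. It converges for all $V<c$ and has positive terms, so it may be averaged term by term in (6):

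$$\varepsilon=\rho c^2+\sum_{n\ge0}C_{n+1}(3-2\beta_n)P_n,\qquad p_r=\sum_{n\ge0}C_nP_n. \tag{22}$$

Let $\varepsilon^{(K)}$ and $p_r^{(K)}$ be the expressions (22) with the sums restricted to $n\le K-1$. The coefficients $C_n$ decrease, so for $0\le x<1$

$$\sum_{n\ge K}C_nx^n=x^K\sum_{n\ge0}C_{n+K}\,x^n\le\frac{x^K}{\sqrt{1-x}}.$$

For bound stars, $N\gamma\le1$ implies $V^2/c^2\le1-N^2$. We apply the last inequality with $x=V^2/c^2$, using $K+1$ terms of $\gamma$ for $\varepsilon$ and $K$ terms for $p_r$. This gives

$$\boxed{0\le\varepsilon-\varepsilon^{(K)}\le(1-N^2)^{K+1}\varepsilon,\qquad 0\le p_r-p_r^{(K)}\le(1-N^2)^Kp_r.} \tag{23}$$

Moreover $p_r\le(1-N^2)\varepsilon$, so both errors are at most $(1-N^2)^{K+1}\varepsilon$.

Hence the first $K$ Jeans equations, together with (7) and the truncated sums (22), form a closed system at the $K$-th post-Newtonian order. Its inputs are $\rho$ and $\beta_0,\dots,\beta_{K-1}$. The sums converge geometrically wherever $N>0$.

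At first order, (16) alone is enough. For the constant-anisotropy models $f=L^{-2\beta}g(E)$, the angular distribution is the same at every speed, so all $\beta_n$ equal $\beta$. The inputs at every order are then just $\rho$ and $\beta$, as in the Newtonian theory.

## VI. Velocity Dispersion Profile

With $w(r)=\exp\left(2\int^r\beta\,ds/s\right)$ and an outer boundary radius $r_1$, the solution of (16) is

$$\sigma_r^2(r)=\frac{1}{w\rho}\left[\left.w\rho\sigma_r^2\right|_{r_1}+\int_r^{r_1}w\rho\,\frac{d\Phi}{ds}\,ds\right]. \tag{24}$$

Consider a black hole of mass $M_\bullet$, with $r_s=2GM_\bullet/c^2$, surrounded by a galaxy that occupies $r\ge r_0>r_s$. We compare it with the Newtonian model that has the same $M_\bullet$, the same functions $\rho(r)$ and $\beta(r)$, and the same boundary value at $r_1$. The Newtonian force is

$$\frac{d\Phi_{\rm N}}{dr}=\frac{G(M_\bullet+M_g)}{r^2},\qquad M_g(r)=4\pi\int_{r_0}^r\rho s^2ds.$$

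Since $\varepsilon\ge\rho c^2$, the first of equations (7) gives $M\ge M_\bullet+M_g$. Since $p_r\ge0$, the second gives

$$\frac{d\Phi}{dr}\ge\frac{r}{r-r_s}\,\frac{d\Phi_{\rm N}}{dr}. \tag{25}$$

Subtracting the Newtonian version of (24), we find for $r<r_1$

$$\sigma_r^2-\sigma_{r,\rm N}^2\ge\frac1{w\rho}\int_r^{r_1}w\rho\,\frac{r_s}{s-r_s}\frac{d\Phi_{\rm N}}{ds}\,ds>0. \tag{26}$$

In this comparison, relativity increases the dispersion at every radius, for every density and anisotropy profile, with self-gravity fully included. This covers the Hernquist profile [24] used in [8], cut off at $r_0$.

In [8] the post-Newtonian curves lie below the Newtonian one. They refer to the variables of (19), and the reduction is attributed there to $\psi$. It can be traced to the condition $d\psi/dR=0$ imposed at an outer radius. The source of the Poisson equation for $\psi$ is positive, so with this condition $R^2d\psi/dR$ tends to a negative constant at the centre. This is the field of a negative point mass. Those curves therefore describe a lighter black hole than the Newtonian curve with which they are compared.

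Close to the hole the stars may be treated as test particles, and $d\Phi/dr=GM_\bullet/[r(r-r_s)]$. Take $\rho\propto r^{-\alpha}$ and constant $\beta$, with $\kappa=\alpha+1-2\beta>0$ and a vanishing boundary term at infinity. Expanding the integrand of (24) in $r_s/s$ gives all post-Newtonian orders at once:

$$\sigma_r^2=\frac{GM_\bullet}{r}\sum_{j=0}^\infty\frac{1}{\kappa+j}\left(\frac{r_s}{r}\right)^j. \tag{27}$$

For an isotropic cusp with the Hernquist slope $\alpha=1$, the sum is

$$\sigma_r^2=\frac{c^2}{2}\left[-\frac r{r_s}\ln\left(1-\frac{r_s}r\right)-1\right], \tag{28}$$

which exceeds the Newtonian value $GM_\bullet/(2r)$ by about $7\%$ at $r=10r_s$.

As in the Newtonian theory, a solution of the Jeans equation need not come from a non-negative $f$. Bound stars must obey $3\sigma_r^2\le c^2r_s/r$, and (28) violates this near the horizon, so such a cusp must end before reaching it.

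## VII. Line Profile and the Mass–Anisotropy Degeneracy

Consider a transparent, static, spherical population of stars. Each radiates isotropically in its rest frame, with the same known spectrum $\mathcal L(\nu)$ per unit rest mass. A ray that reaches a distant static observer with impact parameter $b$ makes an angle $\eta$ with the radial direction, where $\sin\eta=bN/r$. If $V_\parallel$ is the velocity along the ray, directed away from the observer, the redshift factor is

$$Z=1+z=\frac{\gamma}{N}\left(1+\frac{V_\parallel}{c}\right).$$

The stars in $d^3u$ have the proper density $f\,d^3u/\gamma$. We use the invariance of the intensity divided by $\nu^3$ and of the emissivity divided by $\nu^2$ [25]. The local emissivity then acquires a factor $(NZ)^{-2}$, and the propagation to infinity a factor $N^3$. With $dl$ the proper length along the ray, the observed intensity is

$$I_\nu(b)=\frac1{4\pi}\int dl\,N\rho\left\langle\frac{\mathcal L(Z\nu)}{\gamma Z^2}\right\rangle. \tag{29}$$

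Changing the frequency variable to $Z\nu$, we obtain the observable moments

$$\mathcal I_n(b)\equiv\frac{4\pi\int I_\nu\,\nu^{-n-3}d\nu}{\int\mathcal L\,\nu^{-n-3}d\nu}=\int dl\,N\rho\left\langle\frac{Z^n}{\gamma}\right\rangle. \tag{30}$$

The integrals over $\nu$ are assumed finite, as they are for a spectral line. The odd powers of $V_\parallel$ average to zero, and $\langle u_\parallel^2\rangle=\langle u_r^2\rangle(1-\beta_u\sin^2\eta)$. Therefore

$$\begin{aligned}
\mathcal I_0&=\int dl\,N\rho\langle\gamma^{-1}\rangle,\qquad \mathcal I_1=\int dl\,\rho,\qquad \mathcal I_2=\int dl\,\frac\rho N\left\langle\gamma\left(1+\frac{V_\parallel^2}{c^2}\right)\right\rangle,\\
\mathcal I_3&=\int dl\,\frac{\rho}{N^2}\left[1+\frac{\langle u_r^2\rangle}{c^2}\left(6-2\beta_u-3\beta_u\frac{b^2N^2}{r^2}\right)\right].
\end{aligned} \tag{31}$$

Thus the solution of (17) predicts $\mathcal I_3$ exactly, with light bending and all Doppler and gravitational shifts included.

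Outside the outermost photon sphere, $S=r/N$ increases with $r$. For any function $y$ of the radius we then have $\int y\,dl=\mathcal A[Jy]$, where $J=h_{rr}^{1/2}\,dr/dS$ and $\mathcal A$ is the Abel transform:

$$\mathcal A[y](b)=2\int_b^\infty\frac{y\,S\,dS}{\sqrt{S^2-b^2}},\qquad \mathcal A^{-1}[I](S)=-\frac1\pi\int_S^\infty\frac{dI}{db}\frac{db}{\sqrt{b^2-S^2}}. \tag{32}$$

The unknown factor $J\rho$ cancels in the ratio $q(S)=\mathcal A^{-1}[\mathcal I_0]/\mathcal A^{-1}[\mathcal I_1]=N\langle\gamma^{-1}\rangle$. Bound stars have $N\le\gamma^{-1}\le1$, so $N^2\le q\le N$, that is,

$$c^2\ln q\le\Phi\le\tfrac12c^2\ln q. \tag{33}$$

Two moments of the line thus fix $\Phi(S)$ within a factor of two, for any anisotropy and any field strength.

In a weak field, the Jeans equation turns this bound into a determination. From (31),

$$\begin{aligned}
c^2(\mathcal I_1-\mathcal I_0)&=\int dl\,\rho c^2\left\langle1-\frac N\gamma\right\rangle,\\
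c^2(\mathcal I_2-2\mathcal I_1+\mathcal I_0)&=\int dl\,\rho\left\langle\frac{\gamma V_\parallel^2}{N}+\frac{c^2(\gamma-N)^2}{\gamma N}\right\rangle.
\end{aligned}$$

These are the first and second moments of $z$ over the line. From here on we keep their leading terms, neglecting relative corrections of order $1/c^2$. Then $S=r$, $J=1$, and the integrands become $\rho(\frac12\langle V^2\rangle-\Phi)$ and $\rho\langle V_\parallel^2\rangle$. Their sum is the light-cone mean redshift found by Kaiser [21].

The data provide three functions of $r$:

$$\rho=\mathcal A^{-1}[\mathcal I_1],\qquad X=c^2\mathcal A^{-1}[\mathcal I_1-\mathcal I_0],\qquad Y=c^2\mathcal A^{-1}[\mathcal I_2-2\mathcal I_1+\mathcal I_0]. \tag{34}$$

Let $P=\rho\sigma_r^2$, $Q=\rho\langle V_\theta^2\rangle$ and $\Pi=P+2Q$. We assume that the total kinetic energy is finite and that $\rho$ is positive and tends to zero at infinity. For a finite system on whose edge $\rho$ vanishes, the edge replaces infinity.

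We have $\rho\langle V_\parallel^2\rangle=Q+(P-Q)(1-b^2/r^2)$. With $\Delta(r)=\int_r^\infty(P-Q)\,ds/s$, an integration by parts gives

$$2\int_b^\infty(P-Q)\sqrt{r^2-b^2}\,\frac{dr}{r}=\mathcal A[\Delta],$$

a form of the projection also used by Wolf et al. [26]. Hence

$$X=\tfrac12\Pi-\rho\Phi,\qquad Y=Q+\Delta. \tag{35}$$

Let a prime denote $d/dr$. Then $Y'=Q'-(P-Q)/r$, while (16) reads $P'=-2(P-Q)/r-\rho\Phi'$. The anisotropy can therefore be eliminated from $\Pi'=P'+2Q'$:

$$\Pi'=2Y'-\rho\Phi'. \tag{36}$$

Differentiating $X$ and using (36), we obtain an equation that contains only $\Phi$ and observed quantities,

$$\tfrac32\rho\Phi'+\rho'\Phi=(Y-X)'.$$

Its left-hand side is $\frac32\rho^{1/3}(\rho^{2/3}\Phi)'$, and $\rho^{2/3}\Phi$ vanishes at infinity. The unique solution is

$$\boxed{\Phi(r)=\frac{2}{3\rho(r)^{2/3}}\int_r^\infty\rho^{-1/3}\,\frac{d(X-Y)}{ds}\,ds.} \tag{37}$$

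The total mass, including dark matter and a central black hole, is $M=r^2\Phi'/G$.

Once $\Phi$ is known, so is $\Pi=2(X+\rho\Phi)$. From (35) and $P-Q=-r\Delta'$ it follows that $\Pi-3Y=-r^{-2}(r^3\Delta)'$. Finite kinetic energy implies $r^3|\Delta|\le\int_r^\infty s^2|P-Q|\,ds\to0$. Therefore

$$\Delta=\frac1{r^3}\int_r^\infty s^2(\Pi-3Y)\,ds,\qquad \beta=1-\frac{Y-\Delta}{\Pi-2(Y-\Delta)}. \tag{38}$$

Equations (37) and (38) give the mass and the anisotropy from a single tracer population, without a model for either. Both are unchanged if $\rho$, $X$ and $Y$ are multiplied by a common constant, so the mass-to-light ratio is not needed.

The zero point of the redshift is also harmless. An offset $z_0$ of order $1/c^2$ changes $X$ by $c^2z_0\rho$ and, by (37), changes $\Phi$ by the constant $-c^2z_0$. It leaves $M$, $\Pi$ and $\beta$ unchanged.

As a check, take the leading term of (27), $P=\rho GM_\bullet/(\kappa r)$, with $\alpha>2$. Then $\Delta=\beta P/(\alpha+1)$, and (35) gives

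$$Y=\frac{\alpha+1-\alpha\beta}{(\alpha+1)\kappa}\,\frac{\rho GM_\bullet}{r},\qquad X-Y=\frac{2\alpha+3}{2(\alpha+1)}\,\frac{\rho GM_\bullet}{r}. \tag{39}$$

The dispersion observable $Y$ mixes $M_\bullet$ with $\beta$, but $X-Y$ does not contain $\beta$. Inserting it in (37) returns $\Phi=-GM_\bullet/r$.

## VIII. Conclusions

We have derived an exact Jeans equation, (13), for stationary collisionless systems with any distribution function. Its spherical form (16) is the Newtonian equation with the potential $c^2\ln\sqrt{g_{00}}$. The first post-Newtonian equation of [8] is recovered as the truncation of another member of the same family.

The system (16), (21), (22) couples to Einstein's equations at any post-Newtonian order, and (23) bounds the error of the truncated sources. Around a black hole of given mass, the dispersion exceeds its Newtonian value for the same density and anisotropy profiles. The moments of a spectral line bound the potential in strong fields and determine both the potential and the anisotropy in weak fields.

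These results have limits. We have not determined which prescribed profiles admit a non-negative distribution function. The inversion (37), (38), unlike the Jeans equations and the bound (33), holds only at leading order. It also needs derivatives of a mean shift of order $\sigma^2/c$, which is about $10\ \mathrm{km\,s^{-1}}$ in galaxy clusters [19]. Its behaviour with noisy data and with departures from spherical equilibrium remains to be studied.
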